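\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{{\rm e}}
\newcommand{\var}{\text{-var}}

\begin{document}
\title{Malliavin smoothness for Gaussian rough differential equations without complementary Young regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions of Gaussian rough differential equations are Malliavin smooth whenever the natural lift of the noise exists in $p$-variation with $p\le4$ and Cameron--Martin paths have finite $q$-variation with $q<2$. Neither the usual condition $1/p+1/q>1$ nor independence of the components is needed, and both thresholds are sharp. This covers the whole Friz--Victoir class, with the optimal tail exponent. For fractional Brownian motion, we show that smoothness extends to all vector fields with bounded derivatives if and only if the Hurst parameter is at least $1/2$.
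\end{abstract}

\section{Introduction and main results}

Let $V_0,\dots,V_d$ be vector fields on $\R^e$. We consider the rough differential equation (RDE)
\begin{equation}\label{rde}
dy_t=\sum_{i=1}^dV_i(y_t)\,dx^i_t+V_0(y_t)\,dt,\qquad 0\le t\le1,
\end{equation}
with a fixed initial point $y_0$. The driver $\bx$ belongs to the space $G\Omega_p(\R^d)$ of geometric $p$-rough paths, and the drift enters through the Young pairing of $\bx$ with $\lambda_t=t$. We write $J_t=\partial y_t/\partial y_0$.

We say that $V=(V_i)$ is of class ${\cal C}^\kappa$ if there is a $1$-Lipschitz function $\ell:\R^e\to[1,\infty)$ such that the maps
\[
z\mapsto V_i(a+\ell(a)z)/\ell(a),\qquad |z|\le1/2,
\]
are bounded in the H\"older space $C^\kappa$, uniformly in $a\in\R^e$. The choice $\ell\equiv1$ gives the usual class $C_b^\kappa$. The choice $\ell(a)=1+|a|$ admits, for instance, affine vector fields.

Next let $w$ be a centered continuous Gaussian process in $\R^d$ with $w_0=0$, and let $({\cal W},\cH,\mu)$ be its abstract Wiener space. The components of $w$ may be correlated. Fix a sequence of partitions of $[0,1]$ whose mesh tends to zero. We denote the corresponding piecewise linear approximations by $w(m)$ and their lifts by $\bw(m)$. Our assumptions are of the following form.

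\medskip
\noindent{\bf (L$_p$)}: $\bw(m)$ converges in probability in $G\Omega_p(\R^d)$. Its limit $\bw$ is the natural lift.

\smallskip
\noindent{\bf (E$_q$)}: $\cH$ embeds continuously in the space of paths of finite $q$-variation.

\begin{re}\label{re.fv}
We call $w$ a \emph{Friz--Victoir process of index} $\rho\in[1,2)$ if its components are independent and their covariances $R_i$ have finite 2D $\rho$-variation. Such a process satisfies (L$_p$) for every $p>2\rho$ and (E$_\rho$); see \cite{fv} and \cite[Theorem 15.42, Proposition 15.7]{fvbk}.

The inequality $1/p+1/q>1$ is known as complementary Young regularity. In this class it can be arranged if $\rho<3/2$, but not in general. For example, take $w^i=B^i+\xi_if$, where $B$ is fractional Brownian motion with Hurst parameter $1/(2\rho)$, the $\xi_i$ are independent standard Gaussians, and $f$ has finite $q$-variation exactly for $q\ge\rho$. Then necessarily $1/p+1/q\le3/(2\rho)$.
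\end{re}

Let $\D_{r,n}$ be the Malliavin--Sobolev space with $n$ derivatives in $L^r$. We set $\D_\infty=\bigcap_{r,n}\D_{r,n}$ and $L^{\infty-}=\bigcap_{r<\infty}L^r$. Norms of Malliavin derivatives are Hilbert--Schmidt norms. From now on $y$ solves (\ref{rde}) with $\bx=\bw$.

\begin{tm}\label{tm.main}
Assume {\rm(L$_p$)} and {\rm(E$_q$)} with $2\le p\le4$ and $1\le q<2$. Let $n\ge1$, and let $V$ be of class ${\cal C}^\kappa$ for some $\kappa>p+n-1$. Then the solution exists on $[0,1]$, $\sup_t|J_t|\in L^{\infty-}$, and
\[
y_t\in\D_{r,n}\qquad\text{for all }t\in[0,1]\text{ and }1<r<\infty .
\]
In particular $y_t\in\D_\infty$ if the vector fields are of class $C_b^\infty$. If $p<4$, then moreover
\begin{equation}\label{tail}
\mu\bigl(\|D^ky_t\|>\ee^u\bigr)\le C\exp(-u^\beta/C)\qquad(u\ge0,\ 0\le k\le n)
\end{equation}
with $\beta=\min(2/q,4/p)$. For a Friz--Victoir process of any index $\rho\in[1,2)$, all this holds as soon as $\kappa>2\rho+n-1$, with $\beta=2/\rho$.
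\end{tm}

The restrictions $q<2$ and $p\le4$ and the exponent $2/\rho$ cannot be improved.

\begin{tm}\label{tm.sharp}
In each of the following cases there are a Gaussian process and $C_b^\infty$ vector fields with the stated properties.

\noindent{\rm(i)} The components are i.i.d., their covariance has finite 2D $2$-variation, {\rm(E$_2$)} holds, {\rm(L$_p$)} holds along the dyadic partitions for every $p>2$, and $y_1\notin\D_{1,1}$.

\noindent{\rm(ii)} The components are independent, {\rm(E$_q$)} holds for every $q>4/3$, {\rm(L$_p$)} holds along a suitable sequence of partitions for every $p>4$, and $y_1\notin\D_{1,1}$.

\noindent{\rm(iii)} The process is a Friz--Victoir process of prescribed index $\rho\in(1,2)$, and {\rm(\ref{tail})} with $k=t=1$ fails for every $\beta>2/\rho$.
\end{tm}

Thus, among all pairs with $p>2$ and $q>4/3$, the conditions (L$_p$) and (E$_q$) imply smoothness exactly when $p\le4$ and $q<2$. We make no claim about the strip $p>4$, $q\le4/3$.

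The study of Gaussian RDEs by Malliavin calculus goes back to Cass, Friz and Victoir \cite{cfv,cf}. Hairer and Pillai \cite{hp} proved smoothness for fractional Brownian motion with $H>1/3$. The closest result to ours is due to Inahama \cite[Theorem 1.2]{in}. It gives $y_t\in\D_\infty$ for $C_b^\infty$ vector fields and Friz--Victoir processes with i.i.d.\ components and complementary Young regularity. The last condition comes from the moment bounds for the Jacobian of Cass, Litterer and Lyons \cite{cll}; see also \cite{fr}. Later work has verified it for many processes \cite{fggr}, has used a controlled version of it to construct the lift \cite{gk}, and has relied on it in the study of densities \cite{chlt,got}. When it holds, \cite{cll,fr} give the tail exponent $2/q$, which is sharp for fractional Brownian motion \cite{bg,bgw}. To our knowledge, even the integrability of $J_t$ was not known for general Friz--Victoir processes with $3/2\le\rho<2$.

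Inahama also suggested \cite[Remark 1.3]{in} that his theorem might extend to all vector fields with bounded derivatives. This is false in general, and for fractional Brownian motion we find the exact range.

\begin{tm}\label{tm.fbm}
Let $w$ be fractional Brownian motion with Hurst parameter $H\in(1/4,1)$. Consider smooth vector fields such that $\nabla^kV_i$ is bounded for every $k\ge1$.

\noindent{\rm(i)} If $H\ge1/2$, then almost surely there is no explosion, and $y_t\in\D_\infty$ for all $t$.

\noindent{\rm(ii)} If $H<1/2$ and $d=3$, there are such vector fields for which the solution is global but $y_1\notin\D_{1,1}$.
\end{tm}

For $H>1/2$, the pathwise estimates of \cite{hn} give moments of the Jacobian for bounded vector fields, but not for this class. For $H=1/2$, the textbook theorem concerns the It\^o form, whose drift need not be Lipschitz here.

Our proofs build on several known ideas. Counting intervals and applying Borell's inequality is the method of \cite{cll}. Controlling Hilbert--Schmidt norms through an independent copy of the noise is the method of \cite{in}. We implement it by Gaussian rotation, as in \cite{pi,bd}. Lemma \ref{lm.mixed} is a time-localized form of a classical estimate for vector-valued chaos \cite{ag}, and Lemma \ref{lm.flow} adapts the arguments of Davie \cite{da} and Bailleul \cite{ba}. For related questions, see \cite{chf} on translation by a fixed path outside the Young regime and \cite{ka} on differentiation with respect to a model. Theorem \ref{tm.fbm}(i) rests on a fractional version of the Lyons--Zheng decomposition \cite{lz}, together with averaging over the initial point as in \cite{flt}.

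Sections \ref{sec.pl}--\ref{sec.key} prove Theorem \ref{tm.main}, Section \ref{sec.fbm} proves Theorem \ref{tm.fbm}(i), and Section \ref{sec.ex} contains the counterexamples. Positive constants $c,C$ may change from line to line. We put
\[
\omega_\bx(s,t)=\sum_{k=1}^{[p]}\|\bx^k\|^{p/k}_{p/k\var;[s,t]} .
\]
For a superadditive function $\omega\ge0$ of intervals, $N_\alpha(\omega)$ is the largest number of non-overlapping intervals $I\subset[0,1]$ with $\omega(I)>\alpha$. We abbreviate $N_\alpha(\bx)=N_\alpha(\omega_\bx)$. A control is a continuous superadditive function. If $\omega$ is a control, the greedy construction divides $[0,1]$ into at most $N_{\alpha/2}(\omega)+1$ intervals on which $\omega\le\alpha$.

\section{Heuristics}

This section explains the thresholds and is not used in the proofs. Derivatives of the solution are of size at most $\exp(CN_\alpha(\bw))$. Shifting $w$ by $h\in\cH$ with $\|h\|_\cH=L$ costs a factor $\exp(-L^2/2)$ in probability. So we want such a shift to create only $o(L^2)$ intervals on which the lift is large.

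The path $h$ itself creates about $L^q$ intervals. The mixed term $\int w\otimes dh+\int h\otimes dw$ is not a Young integral. However, it is a derivative of the Gaussian polynomial $\bw^2$, so it inherits finite $p/2$-variation from $\bw^2$. As it is linear in $h$, it creates about $L^{p/2}$ intervals. The same holds for every iterated integral in which at most half of the letters are $h$. The remaining integrals of levels three and four are determined by Chen's identity, because $2/p+1/q>1$. This gives $L^q+L^{p/2}$ intervals in total. At $p=4$ we gain a small constant by first cutting $[0,1]$ into short pieces.

To differentiate $y_t$ we do not use shifts at all. We rotate $w$ towards an independent copy. This preserves the law, and the lift is a trigonometric polynomial in the angle.

\section{Piecewise linear approximations}\label{sec.pl}

Until the end of Section \ref{sec.key} we assume (L$_p$) and (E$_q$) with $2\le p\le4$ and $q<2$. For Banach-valued Gaussian polynomials of bounded degree, all $L^r$-norms are equivalent and convergence in probability implies convergence in every $L^r$ \cite[Appendix D]{fvbk}. Hence $\bw(m)^k\to\bw^k$ in every $L^r$, in the $p/k$-variation norm. After passing to a subsequence, the convergence is also almost sure.

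For a partition $\cP$ of $[0,1]$ into intervals, put $\sigma(\cP)=\sum_{I\in\cP}\E[\omega_\bw(I)]$.

\begin{lm}\label{lm.part}
We have $\inf_\cP\sigma(\cP)=0$. If $w$ is a Friz--Victoir process of index $\rho$ and $2\rho<p<4$, then for each $l\ge1$ there is a partition with at most $l$ intervals and $\sigma(\cP)\le Cl^{1-p/(2\rho)}$.
\end{lm}

\begin{proof}
By the triangle inequality and superadditivity,
\[
\sum_{I\in\cP}\omega_\bw(I)\le C\,{\rm Lip}(w(m))^p\,{\rm mesh}(\cP)^{p-1}+C\sum_k\|\bw^k-\bw(m)^k\|_{p/k\var}^{p/k}.
\]
Take expectations, let the mesh tend to zero, and then let $m\to\infty$.

For the second assertion, let $\varpi(s,t)$ be the sum over $i$ of the $\rho$th powers of the 2D $\rho$-variations of $R_i$ on $[s,t]^2$. This function is superadditive. It is also lower semicontinuous, as a supremum of continuous functions. The moments of $\omega_\bw(0,1)$ are bounded in terms of $d,p,\rho$ and an upper bound for $\varpi(0,1)$; see \cite[Theorem 15.33]{fvbk} and \cite[Section 3]{fr}. Applying this to the normalized restriction of $w$ to $I$ gives
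\[
\E[\omega_\bw(I)]\le C\varpi(I)^{p/(2\rho)}.
\]
Let $t_j=\inf\{t:\varpi(0,t)\ge j\varpi(0,1)/l\}$ for $0\le j<l$, and $t_l=1$. Then $\varpi\le\varpi(0,1)/l$ on compact subintervals of $(t_j,t_{j+1})$, and hence on $[t_j,t_{j+1}]$ by lower semicontinuity. This partition has the required property.
\end{proof}

Let $b$ be an independent copy of $w$, and let $\hat\E$ denote expectation in $b$ only. For each $\theta$ the process
\[
w^\theta=w\cos\theta+b\sin\theta
\]
has law $\mu$. Put $\theta_j=2\pi j/9$. There are smooth periodic functions $\varphi_j$ such that every trigonometric polynomial $f$ of degree at most four satisfies
\begin{equation}\label{interp}
f(\theta)=\sum_{j=0}^8\varphi_j(\theta)f(\theta_j).
\end{equation}
Define
\[
\bar\omega_m(s,t)=\sum_{j=0}^8\hat\E\bigl[\omega_{\bw^{\theta_j}(m)}(s,t)\bigr].
\]
This is a superadditive function depending only on $w$, and $\E[\bar\omega_m(I)]=9\E[\omega_{\bw(m)}(I)]$.

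Write $S(x)=(S^k(x))_{k\le[p]}$ for the lift of a piecewise linear path $x$. For two such paths, define $X^{k,j}(x,h)$ by
\[
S^k(x+\ve h)=\sum_{j=0}^k\ve^jX^{k,j}(x,h).
\]

\begin{lm}\label{lm.mixed}
There is $C=C(p,d)$ such that, for all $m$, $w\in{\cal W}$, $h\in\cH$ and $0\le j\le k\le[p]$,
\[
|X^{k,j}_{s,t}(w(m),h(m))|\le C\|h\|_\cH^j\,\bar\omega_m(s,t)^{k/p}.
\]
\end{lm}

\begin{proof}
Fix $w,s,t,k$ and put $F_j(b)=X^{k,j}_{s,t}(w(m),b(m))$. Then
\[
\bw^\theta(m)^k_{s,t}=\sum_{j=0}^k\cos^{k-j}\theta\,\sin^j\theta\;F_j(b).
\]
The functions $\cos^{k-j}\theta\sin^j\theta$ are linearly independent. By (\ref{interp}), each $F_j(b)$ is therefore a fixed linear combination of the values of the left side at $\theta_0,\dots,\theta_8$. Since $k/p\le1$, Jensen's inequality gives $\hat\E|F_j|\le C\bar\omega_m(s,t)^{k/p}$.

We may assume $\|h\|_\cH=1$. As $F_j$ is a homogeneous polynomial of degree $j$, its $j$th derivative in the direction $h$ is the constant $j!F_j(h)$. Gaussian integration by parts yields
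\[
j!F_j(h)=\hat\E[F_j(b)H_j(\langle h,b\rangle)],
\]
where $H_j$ is the monic Hermite polynomial. The Cauchy--Schwarz inequality and the equivalence of moments bound this by $C\hat\E|F_j|$.
\end{proof}

This bound is too weak when $j>k/2$. Those terms are handled deterministically.

\begin{lm}\label{lm.sew}
Let $x,h$ be piecewise linear, and let $\omega$ be superadditive with $\omega(I)\le1$. Suppose that, for all $[s,t]\subset I$,
\[
|h_t-h_s|\le\omega(s,t)^{1/q},\qquad |X^{k,j}_{s,t}(x,h)|\le\omega(s,t)^{k/p}\quad(1\le k\le[p],\ 0\le j\le k/2).
\]
Then $\omega_{S(x+h)}(I)\le C\omega(I)$, where $C=C(p,q,d)$.
\end{lm}

\begin{proof}
We show by induction on $k$ that
\begin{equation}\label{ind}
|X^{k,j}_{s,t}|\le C\omega(s,t)^{\eta_k}\quad\text{for }j>k/2,\qquad\text{where }\eta_k=\frac{k-1}p+\frac1q\ge\frac kp .
\end{equation}
For $k=1$ this is assumed. For $k=2$ we have $j=2$, and Young's inequality gives the stronger bound $C\omega^{2/q}$. Let $k\ge3$. By Chen's identity,
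\[
X^{k,j}_{s,t}-X^{k,j}_{s,u}-X^{k,j}_{u,t}=\sum X^{k_1,j_1}_{s,u}\otimes X^{k_2,j_2}_{u,t},
\]
where $k_1,k_2\ge1$, $k_1+k_2=k$ and $j_1+j_2=j$. In each product at least one factor has $j_i>k_i/2$. So the right side is bounded by $C\omega(s,t)^{\eta_k}$, and $\eta_k\ge1/2+1/q>1$.

A partition of $[s,t]$ with $l\ge2$ intervals has two adjacent intervals whose union has $\omega\le2\omega(s,t)/(l-1)$. Merging them and repeating, we see that $X^{k,j}_{s,t}$ differs from the sum of $X^{k,j}$ over any partition by at most $C\omega(s,t)^{\eta_k}$. These sums tend to zero with the mesh, since $X^{k,j}_{u,v}=O(|v-u|^k)$. This proves (\ref{ind}).

It follows that $|S^k(x+h)_{s,t}|\le C\omega(s,t)^{k/p}$ for all $k\le[p]$, and superadditivity concludes the proof.
\end{proof}

\section{Rough path theory}

\subsection{Deterministic estimates for a family of drivers}

Fix $n\ge1$. After decreasing $\kappa$, we may write $\kappa=\gamma+n-1$ with $p<\gamma<[p]+1$. We say that a family $\bx(\theta)\in G\Omega_p(\R^{d+1})$, $\theta\in\R$, is \emph{dominated} by a control $\Omega$ if $\Omega(s,t)\ge t-s$, each $\bx^k_{s,t}(\cdot)$ is smooth, and
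\[
|\partial_\theta^j\bx^k_{s,t}(\theta)|\le\Omega(s,t)^{k/p}\qquad(0\le j\le n,\ 1\le k\le[p]).
\]
Fix such a family. Let $\Phi_{s,t}(\theta,y)$ be the flow of $dy=\sum_{i=0}^dV_i(y)\,dx^i(\theta)$. For functions of $(\theta,y)$ we write $f\circ g(\theta,y)=f(\theta,g(\theta,y))$ and $\iota(\theta,y)=y$. We use the $W^{n,\infty}$-norm in both variables, $\|f\|=\sum_{|\nu|\le n}\|\partial^\nu f\|_\infty$.

\begin{lm}\label{lm.flow}
Suppose that $\|V\|_{C_b^\kappa}\le K$. There are $\delta,C>0$, depending only on $K,\kappa,n,p,d,e$, such that $\|\Phi_{s,t}-\iota\|\le C\Omega(s,t)^{1/p}$ whenever $\Omega(s,t)\le\delta$.
\end{lm}

\begin{proof}
Put $\eta=\gamma-[p]\in(0,1)$. If $g,g'$ are $C^n$ and $\|g-\iota\|,\|g'-\iota\|\le\ve\le1$, the chain rule gives the following bounds.
\begin{itemize}
\item[(a)] $\|f\circ g\|\le(1+C\ve)\|f\|$ for $f\in C_b^n$.
\item[(b)] $\|U\circ g-U\circ g'\|\le C\|g-g'\|^\eta$ for $U\in C_b^{n+\eta}(\R^e)$. If $U\in C_b^{n+1}$, the same holds with exponent $1$.
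\item[(c)] $\|U\circ g-\sum_{j\le l}\nabla^jU\langle(g-\iota)^{\otimes j}\rangle/j!\|\le C\ve^{l+\eta}$ for $U\in C_b^{n+l+\eta}$.
\end{itemize}
Here (c) follows by applying (b) to $\nabla^lU$ in the integral form of Taylor's remainder.

For a word $I=(i_1,\dots,i_k)$ let $V_I=V_{i_1}\cdots V_{i_k}{\rm Id}$, with vector fields acting as derivations. Then $V_I\in C_b^{n+\gamma-|I|}$. Consider the Euler map
\[
\cE_{s,t}(\theta,y)=y+\sum_{1\le|I|\le[p]}V_I(y)\,\bx^I_{s,t}(\theta).
\]
Write $\Omega=\Omega(s,t)$, which we assume small. Clearly $\|\cE_{s,t}-\iota\|\le C\Omega^{1/p}$. We claim that
\begin{equation}\label{defect}
\|\cE_{u,t}\circ\cE_{s,u}-\cE_{s,t}\|\le C\Omega^{\gamma/p}\qquad(s\le u\le t).
\end{equation}

Expand $V_I\circ\cE_{s,u}$ by (c) with $l=[p]-|I|$. The error is at most $C\Omega^{(\gamma-|I|)/p}$. Give $\bx^{I'}_{s,u}$ the weight $|I'|$. Monomials of weight greater than $l$ have $C^n_b$ coefficients and can be absorbed in the error. Those of weight at most $l$ add up to $\sum_{0\le|I'|\le l}V_{I'I}\bx^{I'}_{s,u}$. Indeed, $\bx_{s,u}(\theta)$ is the truncated signature of a Lipschitz path $\zeta$, and both expressions give the expansion to order $l$ in $\ve$ of $V_I$ at the endpoint of the ODE driven by $\ve\zeta$. Multiplying by $\bx^I_{u,t}$, summing over $I$ and using Chen's identity proves (\ref{defect}).

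For every $[s,t]$ choose a point $u$ with $\Omega(s,u)=\Omega(u,t)\le\Omega/2$. Define $\cE^0_{s,t}=\cE_{s,t}$ and $\cE^{j+1}_{s,t}=\cE^j_{u,t}\circ\cE^j_{s,u}$. We prove by induction on $j$ that
\begin{equation}\label{euler}
\|\cE^j_{s,t}-\cE_{s,t}\|\le A\,\Omega^{\gamma/p}\qquad\text{if }\Omega\le\delta,
\end{equation}
for constants $A,\delta$ with $A\delta^{(\gamma-1)/p}\le1$. The constants $C$ below do not depend on $A$ or $\delta$. Put $g=\cE^j_{s,u}$. By the induction hypothesis, $\|g-\cE_{s,u}\|\le A(\Omega/2)^{\gamma/p}\le\Omega^{1/p}$, so $\|g-\iota\|\le C\Omega^{1/p}$. Now
\[
\cE^{j+1}_{s,t}-\cE_{s,t}=(\cE^j_{u,t}-\cE_{u,t})\circ g+(\cE_{u,t}\circ g-\cE_{u,t}\circ\cE_{s,u})+(\cE_{u,t}\circ\cE_{s,u}-\cE_{s,t}).
\]
By (a), the first term has norm at most $(1+C\delta^{1/p})A(\Omega/2)^{\gamma/p}$. By (b), the second satisfies the same bound, apart from the words of length $[p]$, which contribute at most $C\Omega^{[p]/p}\Omega^{\eta/p}$. Together with (\ref{defect}), the total is at most
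\[
\bigl(2^{1-\gamma/p}(1+C\delta^{1/p})A+C\bigr)\Omega^{\gamma/p}.
\]
Since $\gamma>p$, the induction closes if we choose first $A$ large and then $\delta$ small.

For ${\rm Lip}^\gamma$ vector fields the Euler scheme converges \cite[Theorem 10.30]{fvbk}, so $\cE^j_{s,t}\to\Phi_{s,t}$ pointwise. The uniform bound $\|\cE^j_{s,t}-\iota\|\le C\Omega^{1/p}$ passes to the limit in $W^{n,\infty}$.
\end{proof}

\begin{co}\label{co.loc}
Let $a\in\R^e$, $\ell>0$ and $\Lambda\ge1$. Suppose that $z\mapsto V(a+\ell z)/(\ell\Lambda)$ has $C^\kappa$-norm at most $K$ on $\{|z|\le1/2\}$. There is $\delta\in(0,1]$, depending only on $K,\kappa,n,p,d,e$, with the following property. If $\Lambda^p\Omega(s,t)\le\delta$, then
\[
(\theta,z)\mapsto\ell^{-1}\bigl(\Phi_{s,t}(\theta,a+\ell z)-a\bigr)-z
\]
is well defined on $\R\times\{|z|<1/8\}$ and has $W^{n,\infty}$-norm at most $1/8$ there.
\end{co}

\begin{proof}
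Multiply the rescaled vector fields by a cutoff supported in $\{|z|<1/2\}$ and equal to $1$ on $\{|z|\le1/3\}$. Apply Lemma \ref{lm.flow} to these fields and to the family dilated by $\Lambda$, which is dominated by $\Lambda^p\Omega$. For small $\delta$, solutions starting in $\{|z|<1/8\}$ stay in $\{|z|<1/4\}$ during $[s,t]$, so the cutoff has no effect.
\end{proof}

For a function of $\theta$, let $\Delta^k_\ve f=\ve^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kjf(j\ve)$. If $f$ is $C^k$, this is an average of $f^{(k)}$ over $[0,k\ve]$.

\begin{pr}\label{pr.det}
Let $V$ be of class ${\cal C}^\kappa$. Then $y_t(\theta)=\Phi_{0,t}(\theta,y_0)$ exists on $[0,1]$. There are $\alpha,C>0$, independent of the family and of $\Omega$, such that
\[
|J_t(\theta)|+|\Delta_\ve^ky_t(\cdot)|\le C\exp(CN_\alpha(\Omega))\qquad(0\le k\le n,\ \ve>0,\ 0\le t\le1).
\]
\end{pr}

\begin{proof}
Apply Corollary \ref{co.loc} at every $a$, with $\ell=\ell(a)$ and $\Lambda=1$. Take $\alpha=\delta/2$ and divide $[0,t]$ into at most $N_\alpha(\Omega)+1$ intervals with $\Omega\le\delta$. The flow $\Phi_j$ over the $j$th interval is defined everywhere, and $|\nabla_y\Phi_j|\le2$. This gives global existence and the bound on $J_t$. Since $1\le\ell(y)\le C(1+|y|)$, we also have $|\partial^\nu\Phi_j(\theta,y)|\le C(1+|y|)$ for $|\nu|\le n$.

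Mollifying the $\Phi_j$ in $(\theta,y)$ preserves these bounds and approximates them locally uniformly. So it suffices to treat smooth $\Phi_j$. Let $z_0=y_0$ and $z_{j+1}(\theta)=\Phi_j(\theta,z_j(\theta))$. Then $1+|z_j|\le C^{j+1}$, and for $1\le k\le n$ the chain rule gives
\[
|z^{(k)}_{j+1}|\le2|z_j^{(k)}|+C(1+|z_j|)\Bigl(1+\sum_{1\le i<k}|z_j^{(i)}|\Bigr)^k .
\]
Induction on $k$ yields $|z_j^{(k)}|\le C_k^{j+1}$, which proves the claim.
\end{proof}

\subsection{Probabilistic estimates}

\begin{lm}\label{lm.rot}
Let $2\le r<\infty$, let $F:{\cal W}\to\R^e$ be measurable, and let $M\in L^r(\mu\times\mu)$. Suppose that $|\Delta^k_\ve F(w^{\,\cdot})|\le M$ almost surely, for each $0\le k\le n$ and $0<\ve<1/n$. Then $F\in\D_{r,n}$ and $\|D^kF\|_{L^r}\le\|M\|_{L^r}$ for $0\le k\le n$.
\end{lm}

\begin{proof}
The case $k=0$ gives $F\in L^r$. Let $F=\sum_jF_j$ be its chaos expansion. For $G\in L^2(\mu\times\mu)$, let $\Pi_kG(w)$ be the $k$th Malliavin derivative in $b$ of the $k$th chaos component of $G(w,\cdot)$. It does not depend on $b$, and
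\begin{equation}\label{Pi}
\|\Pi_kG(w)\|^2\le k!\,\hat\E|G(w,b)|^2 .
\end{equation}
The $j$th chaos component of $\Pi_k[F(w^\theta)]$ is
\[
\sin^k\theta\,\cos^j\theta\;D^kF_{j+k}.
\]
For $F=\exp(\langle h,w\rangle-\|h\|^2/2)$ this is immediate, because $F(w^\theta)$ factorizes. It extends to all $F\in L^2$ by linearity and density.

Let $G$ be a weak limit point in $L^r$ of $\Delta_\ve^kF(w^{\,\cdot})$ as $\ve\to0$. Since $\Delta^k_\ve(\sin^k\cos^j)\to k!$, the $j$th chaos component of $\Pi_kG$ is $k!D^kF_{j+k}$. Hence $\sum_jD^kF_j$ converges in $L^2$, so $F\in\D_{2,k}$ and $D^kF=\Pi_kG/k!$. By (\ref{Pi}) and Jensen's inequality, $\|D^kF\|_{L^r}\le\|G\|_{L^r}\le\|M\|_{L^r}$.

Finally, let $T_\tau$ be the Ornstein--Uhlenbeck semigroup. Then $T_\tau F\in\D_{r,n}$, and $D^kT_\tau F=\ee^{-k\tau}T_\tau D^kF\to D^kF$ in $L^r$ as $\tau\to0$. Thus $F\in\D_{r,n}$.
\end{proof}

The next lemma extends the estimate of Cass, Litterer and Lyons. We prove it in Section \ref{sec.key}.

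\begin{lm}\label{lm.key}
For every $\alpha>0$, $\exp N_\alpha(\bw)\in L^{\infty-}$. If $p<4$, then
\[
\mu(N_\alpha(\bw)>u)\le C\exp(-u^\beta/C)
\]
with $\beta=\min(2/q,4/p)$. For a Friz--Victoir process of index $\rho$ and $2\rho<p<4$, this holds with $\beta=2/\rho$.
\end{lm}

\subsection{Proof of Theorem \ref{tm.main}}\label{ss.main}

Each level of the lift of $(\lambda,w^\theta(m))$ is a trigonometric polynomial in $\theta$ of degree at most four. Almost surely, $\bw^{\theta}(m)$ converges at the nine angles $\theta_j$, and then at every angle by (\ref{interp}). By continuity of the Young pairing \cite[Section 9.4]{fvbk}, the pairings $\bx(\theta)$ of $\lambda$ with $\bw^\theta$ satisfy
\[
\bx^k(\theta)=\sum_{j=0}^8\varphi_j(\theta)\,\bx^k(\theta_j).
\]
The pairing also obeys $\omega_{\bx(\theta)}(s,t)\le C(|t-s|^p+\omega_{\bw^\theta}(s,t))$. So the family is dominated by
\begin{equation}\label{Omega}
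\Omega(s,t)=C\Bigl(t-s+\sum_{j=0}^8\omega_{\bw^{\theta_j}}(s,t)\Bigr).
\end{equation}

If $\Omega(I)>\alpha$, one of the ten summands exceeds $\alpha'=\alpha/(10C)$. Therefore
\[
N_\alpha(\Omega)\le1/\alpha'+\sum_{j=0}^8N_{\alpha'}(\bw^{\theta_j}).
\]
Each $\bw^{\theta_j}$ has the law of $\bw$. By Lemma \ref{lm.key} and H\"older's inequality, $M=C\exp(CN_\alpha(\Omega))$ lies in $L^{\infty-}$. Since $y_t(\theta)=y_t(w^\theta)$, Proposition \ref{pr.det} and Lemma \ref{lm.rot} give $\sup_t|J_t|\in L^{\infty-}$ and $y_t\in\D_{r,n}$.

When the tail bound of Lemma \ref{lm.key} holds, we have $\beta>1$, and
\[
\E\|D^ky_t\|^r\le\E M^r\le\exp(Cr^{\beta/(\beta-1)})\qquad(r\ge2).
\]
Markov's inequality with $r=cu^{\beta-1}$, for small $c$ and large $u$, gives (\ref{tail}). For a Friz--Victoir process, take $q=\rho$ and $p>2\rho$ close enough to $2\rho$. \qed

\section{Proof of Lemma \ref{lm.key}}\label{sec.key}

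Fix $\alpha>0$, $L\ge1$ and a partition $\cP$ with at most $l$ intervals. The constants below do not depend on $L$, $\cP$ or $m$. Put $\sigma_m=\sum_{I\in\cP}\E[\omega_{\bw(m)}(I)]$. By Markov's inequality, the set
\[
A=\Bigl\{w:\sum_{I\in\cP}\bar\omega_m(I)\le18\sigma_m\Bigr\}
\]
has measure at least $1/2$. For $w\in A$ and $\|h\|_\cH\le L$, define
\[
\omega(s,t)=C_1L^{p/2}\bar\omega_m(s,t)+\|h(m)\|^q_{q\var;[s,t]}.
\]
If $j\le k/2$, then $L^j\le(L^{p/2})^{k/p}$. So for large $C_1$, Lemma \ref{lm.mixed} shows that Lemma \ref{lm.sew} applies to $w(m)$ and $h(m)$ on every interval with $\omega\le1$. Consequently there is $\delta>0$ such that $\omega_{S(w(m)+h(m))}(I)>\alpha$ implies $\omega(I)>\delta$.

In a family of non-overlapping intervals, fewer than $l$ fail to lie in an interval of $\cP$. Also $\|h(m)\|_{q\var}\le3\|h\|_{q\var}\le CL$, by \cite[Proposition 5.20]{fvbk} and (E$_q$). Hence
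\[
N_\alpha\bigl(S(w(m)+h(m))\bigr)\le l+\delta^{-1}\sum_{I\in\cP}\omega(I)\le l+C(L^{p/2}\sigma_m+L^q).
\]

By Borell's inequality \cite[Theorem 4.3.3]{bo}, the set $A+\{\|h\|_\cH\le L\}$ has inner measure at least $1-\ee^{-L^2/2}$. So $N_\alpha(\bw(m))$ exceeds the last bound with probability at most $\ee^{-L^2/2}$. Now $\sigma_m\to\sigma(\cP)$. Moreover $N_\alpha(\bw)\le\liminf_mN_\alpha(\bw(m))$ almost surely, because $N_\alpha$ is defined by strict inequalities. Fatou's lemma gives
\begin{equation}\label{master}
\mu\Bigl(N_\alpha(\bw)>l+C\bigl(L^{p/2}\sigma(\cP)+L^q\bigr)\Bigr)\le\ee^{-L^2/2}.
\end{equation}

The three assertions correspond to three choices of $\cP$. Given $\ve>0$, Lemma \ref{lm.part} provides $\cP$ with $C\sigma(\cP)\le\ve$. Since $p\le4$ and $q<2$, we obtain $\mu(N_\alpha(\bw)>2\ve L^2)\le\ee^{-L^2/2}$ for large $L$. As $\ve$ is arbitrary, all exponential moments are finite. The trivial partition gives the exponent $\min(2/q,4/p)$. For a Friz--Victoir process, take $q=\rho$, $L=l^{1/\rho}$ and the second partition of Lemma \ref{lm.part}. Then (\ref{master}) reads $\mu(N_\alpha(\bw)>Cl)\le\exp(-l^{2/\rho}/2)$. \qed

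\section{Proof of Theorem \ref{tm.fbm}(i)}\label{sec.fbm}

Let $H\ge1/2$, so that (\ref{rde}) is a Young or Stratonovich equation. Until the last paragraph of this section, $V$ is smooth and compactly supported, with $|V(y)|\le K_0(1+|y|)$ and $|\nabla^kV|\le K_k$ for $k\ge1$. \emph{All constants depend on $V$ only through the numbers $K_k$.} We write $y_t(a)$ and $J_t(a)$ when the initial point is $a$, and $B$ for the unit ball centered at $y_0$.

\begin{lm}\label{lm.av}
For every $r\ge1$, $\ \sup_t\int_B\E\bigl[|J_t(a)|^r+|J_t(a)^{-1}|^r\bigr]da\le C$.
\end{lm}

\begin{proof}
\emph{Step 1: a decomposition of the noise.} Put $\eta=H-1/2$ and
\[
k^-_{s,t}(u)=c_H\{(t-u)_+^\eta-(s-u)_+^\eta\},\qquad k^+_{s,t}(u)=c_H\{(u-s)_+^\eta-(u-t)_+^\eta\},
\]
normalized so that $\|k^\pm_{s,t}\|_{L^2(\R)}=|t-s|^H$. For $\eta=0$ both are ${\bf 1}_{[s,t]}$. These kernels are nonnegative and additive in $[s,t]$. The first is supported in $(-\infty,t]$ and the second in $[s,\infty)$.

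The Fourier transform of $k^\pm_{s,t}$ is $c(\pm i\xi)^{-\eta}\widehat{{\bf 1}_{[s,t]}}(\xi)$. Hence $k^+_{s,t}=Tk^-_{s,t}$, where $T$ is the orthogonal operator on real $L^2(\R)$ with multiplier $\exp(-i\pi\eta\,{\rm sgn}\,\xi)$. Note that $T+T^{-1}=2\sin(\pi H)\,{\rm Id}$.

Use the Mandelbrot--Van Ness representation $w_t-w_s=W(k^-_{s,t})$, where $W$ is a $d$-dimensional white noise \cite{mv}. Then $\tilde W=W\circ T^{-1}$ is also a white noise, and $w_t-w_s=\tilde W(k^+_{s,t})$. Define two further fractional Brownian motions by $w^+_t=W(k^+_{0,t})$ and $w^-_t=\tilde W(k^-_{0,t})$. Then
\begin{equation}\label{lz}
w=c_0(w^++w^-),\qquad c_0=(2\sin\pi H)^{-1}.
\end{equation}

\emph{Step 2: two measures.} The vector fields $\hat V_i(y,v)=(V_i(y),\nabla V_i(y)v)$ generate the diffeomorphisms $(a,v)\mapsto(y_s(a),J_s(a)v)$ of $\R^{2e}$. Let $\phi$ be the probability density proportional to $(1+|y|^2)^{-e}(1+|v|^2)^{-e}$. Let $z_s$ be the trajectory from an initial point $z_0$ which has density $\phi$ and is independent of $W$. Call the underlying probability measure $P$.

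Fix $t$ and put $w^0_s=s$. For smooth bounded functions $g=(g_0,\dots,g_d)$ on $\R^{2e}$, set
\[
A(g)=\sum_{i=0}^d\int_0^tg_i(z_s)\,dw^i_s .
\]
The functions $g_i^*=\phi^{-1}{\rm div}(\phi\hat V_i)$ are bounded in terms of $K_0$ and $K_1$. By Liouville's formula,
\[
\ee^{A(g^*)}=\frac{\phi(z_t)}{\phi(z_0)}\det\frac{\partial z_t}{\partial z_0}.
\]
Change variables from $z_0$ to $z_t$ for fixed $W$. This shows that $Q=\ee^{A(g^*)}P$ is a probability measure under which $W$ is still a white noise and $z_t$ is independent of $W$.

\emph{Step 3: exponential moments.} Along partitions $(t_j)$ of $[0,t]$ with vanishing mesh, let
\[
X(g)=c_0\lim\sum_{j}\sum_{i\ge1}g_i(z_{t_j})(w^{+,i}_{t_{j+1}}-w^{+,i}_{t_j}),\qquad
Y(g)=c_0\lim\sum_{j}\sum_{i\ge1}g_i(z_{t_{j+1}})(w^{-,i}_{t_{j+1}}-w^{-,i}_{t_j}).
\]
The limits exist in probability, by Young's theorem if $H>1/2$ and by It\^o calculus if $H=1/2$. By (\ref{lz}), $|A(g)-X(g)-Y(g)|\le\|g_0\|_\infty$.

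The point $z_{t_j}$ is determined by $z_0$ and the restriction of $W$ to $(-\infty,t_j]$. Therefore the sum defining $X(g)$ is the It\^o integral against $W$ of the adapted process $u\mapsto\sum_jg(z_{t_j})k^+_{t_j,t_{j+1}}(u)$. By positivity of the kernels, this process is bounded by $\|g\|_\infty k^+_{0,t}(u)$. The exponential supermartingale inequality and Fatou's lemma give
\[
\E_P\,\ee^{X(g)}\le\exp(c_0^2\|g\|_\infty^2/2).
\]
Similarly, $z_{t_{j+1}}$ is determined by $z_t$ and the increments of $w$ on $[t_{j+1},t]$, and hence by $z_t$ and the restriction of $\tilde W$ to $[t_{j+1},\infty)$. Under $Q$, the sum defining $Y(g)$ is thus a backward It\^o integral against $\tilde W$, and
\[
\E_Q\,\ee^{Y(g)}\le\exp(c_0^2\|g\|_\infty^2/2).
\]
The Cauchy--Schwarz inequality transfers this to $P$:
\[
\bigl(\E_P\,\ee^{Y(g)}\bigr)^2\le\E_P\,\ee^{-X(g^*)}\;\E_P\,\ee^{Y(2g)+X(g^*)}\le C\,\E_Q\,\ee^{Y(2g-g^*)}.
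\]
One more application shows that $\E_P\,\ee^{A(g)}$ is bounded in terms of $\|g\|_\infty$, $K_0$ and $K_1$.

Write $z_0=(a,v)$. Both $\log\det J_t$ and $\log\{(1+|J_tv|^2)/(1+|v|^2)\}$ have the form $A(g)$ with $\|g\|_\infty\le CK_1$. Restrict the expectation to $a\in B$ and $|v|\le1$. The lemma follows from $|J|^r\le C\int_{|v|\le1}|Jv|^rdv$ and $|J^{-1}|\le C|J|^{e-1}/\det J$.
\end{proof}

We now pass to a fixed initial point. Fix $n\ge1$ and $p\in(2,3)$. The $1/p$-H\"older norm of $\bw$ has all moments. By (\ref{Omega}), the family $\bx(\theta)$ is dominated, up to order $n+1$, by $\Omega(s,t)=Z(t-s)$ with $1\le Z\in L^{\infty-}$. The solution $y_t(\theta,a)$ is smooth in $(\theta,a)$, since Lemma \ref{lm.flow} applies at every order.

Fix $\theta\in\R$ and $a\in B$, and put $\Lambda=1+\sup_t|y_t(\theta,a)|$. Then $\|\Lambda\|_{L^r}\le C$ for each $r$. For $H=1/2$ this holds because the It\^o coefficients have linear growth. For $H>1/2$ it follows from Fernique's theorem and the bound $\Lambda\le C\exp(C\|w^\theta\|_{\chi\text{-H\"ol}}^{1/\chi})$, $1/2<\chi<H$, of \cite[Theorem 2]{hn}.

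Apply Corollary \ref{co.loc} at order $n+1$, with $\ell=1$, at the points of this trajectory. Over any time interval of length at most $\tau=\delta/(Z\Lambda^p)$, the flow has derivatives of orders $1,\dots,n+1$ bounded by $C$ at the trajectory, and $|\nabla_y\Phi-{\rm Id}|\le1/8$. So $|J_t|$ and $|J_t^{-1}|$ change by at most a factor of two over such an interval, and
\[
\sup_t|J_t^{\pm1}|^r\le2^r\tau^{-1}\int_0^1|J_t^{\pm1}|^rdt .
\]
Put $\Theta(\theta,a)=Z+\Lambda+\sup_t(|J_t|+|J_t^{-1}|)$. Since $w^\theta$ has law $\mu$, Lemma \ref{lm.av} and H\"older's inequality give $\sup_\theta\int_B\E[\Theta^r]\,da\le C$ for every $r$.

Divide $[0,t]$ into at most $1+1/\tau$ such intervals $[t_j,t_{j+1}]$, with flows $\Phi_j$. For a derivative $\partial^\nu$ in $(\theta,a)$ with $1\le|\nu|\le n+1$,
\[
\partial^\nu y_{t_{j+1}}=\nabla_y\Phi_j\,\partial^\nu y_{t_j}+P_{\nu,j},
\]
where $P_{\nu,j}$ is a polynomial with bounded coefficients in lower-order derivatives. The products $\nabla_y\Phi_j\cdots\nabla_y\Phi_i=J_{t_{j+1}}J_{t_i}^{-1}$ are bounded by $\Theta^2$. Solving the recursion and inducting on $|\nu|$ gives $|\partial^\nu y_t|\le C\Theta^C$.

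For $r>e+1$, the Sobolev embedding $W^{n+1,r}\subset C^n$ on $(-1,1)\times B$ now shows that $M=\|y_t\|_{C^n((-1,1)\times B)}$ satisfies $\|M\|_{L^r}\le C$. By Lemma \ref{lm.rot}, $\|y_t\|_{\D_{r,n}}\le C$.

For general $V$, apply this to $\psi(y/l)V(y)$, $l\ge1$, where $\psi\in C_c^\infty$ equals $1$ on the unit ball. The numbers $K_k$ can be chosen independently of $l$. The uniform moment bounds on $\Lambda$ exclude explosion and show that the truncated solutions converge to $y_t$ in every $L^r$. They are bounded in $\D_{r,n}$, so $y_t\in\D_{r,n}$ by \cite[Lemma 1.5.3]{nu}. \qed

\section{Counterexamples}\label{sec.ex}

We first turn a large line integral into a large Malliavin derivative. Fix a nonzero $\chi_1\ge0$ in $C_c^\infty((0,1/8))$. Fix a smooth $\chi_2$ which equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$.

\begin{lm}\label{lm.amp}
Let $w=(w',w^d)$ have a natural lift. Suppose that $w^d$ is independent of $w'$ and that $G=\int\chi_1dw^d$ has positive variance. Let $x$ be a global solution of an RDE with smooth coefficients driven by $\bw'$, and let
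\[
z=\sum_{i<d}\int_0^1\chi_2(t)g_i(x_t)\,dw^i_t,\qquad g_i\in C_b^\infty .
\]
One can add equations with $C_b^\infty$ coefficients so that, if the solution $y_1$ of the enlarged system is in $\D_{1,1}$, then $\|Dy_1\|\ge c\,\ee^z$ almost surely. In particular, $\E\,\ee^z=\infty$ implies $y_1\notin\D_{1,1}$.
\end{lm}

\begin{proof}
Embed a compact quotient $\Gamma\backslash SL_2(\R)$, with $\Gamma$ discrete, in a Euclidean space. The matrices $U_1=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$ and $U_2={\rm diag}(-1/2,1/2)$ define nowhere vanishing vector fields on it. Extend them smoothly with compact support. Add the equations $d\tau=dt$, $\tau_0=0$, and
\[
du=\chi_1(\tau)U_1(u)\,dw^d+\chi_2(\tau)U_2(u)\sum_{i<d}g_i(x)\,dw^i,
\]
with $u_0$ in the quotient. Then $u_1=u_0\exp(GU_1)\exp(zU_2)$, first for piecewise linear drivers and then in the limit.

Choose $h=(0,h^d)\in\cH$ with $\int\chi_1dh^d=1$. Since $\exp(-zU_2)U_1\exp(zU_2)=\ee^zU_1$, we have $u_1(w+\ve h)=u_1(w)\exp(\ve\ee^zU_1)$. For an element of $\D_{1,1}$, difference quotients along $h$ converge in probability to the Malliavin derivative along $h$ \cite[Chapter 5]{bo}. Hence $D_hu_1=\ee^zU_1(u_1)$.
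\end{proof}

Below, $\chi\in C_b^\infty(\R)$ is nondecreasing with $\chi(s)=s$ on $[-1,1]$, and $I_j=[1-2^{-j},1-2^{-j-1}]$ for $j\ge1$. For paths $L,L'$, the commutator $[L,L']$ is the concatenation of $L$, $L'$, the reversal of $L$ and the reversal of $L'$, each taking a quarter of the time. A vector stands for the corresponding segment, and ${\bf e}_i$ are the basis vectors. We use the following consequence of the triangle inequality.

\medskip
\noindent$(*)$ If a path in a metric space is a concatenation of loops based at one point, the $p$th power of its $p$-variation is at most $C_p$ times the sum of those of the loops.

\subsection{Proof of Theorem \ref{tm.sharp}(i) and (iii)}

Let $1<\rho\le2$. Choose Lipschitz loops $L_j$ based at $0$ in the $({\bf e}_1,{\bf e}_2)$-plane of $\R^3$, with $\rho$-variation at most $1$ and areas $A_j=\int L_j^1dL_j^2>0$. If $\rho<2$, use one fixed loop. If $\rho=2$, arrange that $A_j\ge8^j$. This is possible by the classical lacunary example: the loops $\sum_{i=1}^l2^{-i}(\cos(2\pi4^it)-1,\sin(2\pi4^it))$ are bounded in $1/2$-H\"older norm and have area $\pi l$.

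Let $c_j$ be the length of $[{\bf e}_3,L_j]$. We choose increasing powers of two $K_j$ inductively and put $Z_j=(4^jK_j)^{1/\rho}$. We require $Z_j\ge\max(c_j^j,2^{j^2})$, and one further condition below. Define $f:[0,1]\to\R^3$ by $f_t=\min(t,1/4-t)_+\,{\bf e}_1$ on $[0,1/2]$ and $f_1=0$. On $I_j$, let $f$ run periodically through $K_j$ copies of $[{\bf e}_3,L_j]/Z_j$.

Put $w=\xi f$, where $\xi$ is a $4\times3$ matrix of independent standard Gaussians. By $(*)$, $\|f\|_{\rho\var}^\rho\le C+C\sum_j4^{-j}$. So (E$_\rho$) holds, and the components of $w$ are i.i.d.\ with covariance $f_s\cdot f_t$ of finite 2D $\rho$-variation.

On $I_j$, a dyadic approximation of $f$ is either zero or consists of $K_j$ copies of $[{\bf e}_3,L']/Z_j$, up to parametrization. Here $L'$ is a possibly trivial polygon inscribed in $L_j$. Since $L'$ is closed, this commutator lifts to a loop in the step-two nilpotent group. For $2<p<3$, $(*)$ gives
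\[
\sup_m\omega_{S(f(m))}(0,1)\le C+C\sum_jK_j(c_j/Z_j)^p\le C+C\sum_j4^{-j}c_j^pZ_j^{2-p}<\infty .
\]
The lifts converge uniformly, because $f$ is Lipschitz away from $t=1$ and the tails of this series tend to zero. By interpolation they converge in $G\Omega_p$ for all $p>2$. Hence (L$_p$) holds for all $p>2$.

Apply Lemma \ref{lm.amp} with $x=w'$ and
\[
z=F(\xi)=\int_{1/2}^1\chi(w^3)\chi(w^1)\,dw^2 .
\]
Let $\xi_j$ be the matrix for which $w=(Z_jf,0)$. In $F(\xi_j)$, the interval $I_l$ with $l\ge j$ contributes $K_lA_l(Z_j/Z_l)^3\ge0$. In particular $I_j$ contributes $4^{-j}A_jZ_j^\rho$. The earlier intervals contribute at most $C_jZ_j$ in absolute value, with $C_j$ independent of $K_j$. As $\rho>1$, we can choose $K_j$ so large that
\[
F(\xi_j)\ge u_j+1,\qquad u_j=\tfrac12\,4^{-j}A_jZ_j^\rho .
\]

Integration along the fixed lift of $f$ is a bounded linear functional of $C^2$ one-forms on a ball. So the local Lipschitz constant of $F$ is at most $C(1+|\xi|)^3$. For large $j$ it follows that
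\[
\mu(z\ge u_j)\ge\mu(|\xi-\xi_j|\le Z_j^{-4})\ge\exp(-2Z_j^2).
\]
If $\rho=2$, then $u_j\ge2^{j-1}Z_j^2$, so $\E\,\ee^z=\infty$. This proves (i). If $\rho<2$, then $Z_j^2=u_j^{2/\rho+o(1)}$. Together with $\|Dy_1\|\ge c\,\ee^z$, this proves (iii). \qed

\subsection{Proof of Theorem \ref{tm.sharp}(ii)}

Take $d=7$. Let $w^7_t=\xi\min(t,1/4)$, and let $w'=0$ on $[0,1/2]$ and at $t=1$. Put $K_j=2^j$ and $a_j=(8/K_j)^{1/2}$. For an integer $l_j\ge2^{j^2}$ chosen below, define $\ve_j$ by $\ve_j^2\sqrt{l_j}=a_j$. For $k=1,2,3$, let $L_{j,k}$ be the concatenation of the $l_j$ rectangles
\[
[\ve_j\xi_{j,k,i}\,{\bf e}_{2k-1},\ \ve_j\xi'_{j,k,i}\,{\bf e}_{2k}],\qquad1\le i\le l_j .
\]
All the variables $\xi,\xi_{j,k,i},\xi'_{j,k,i}$ are independent standard Gaussians. On $I_j$, let $w'$ run through $K_j$ identical copies of $[L_{j,3},[L_{j,2},L_{j,1}]]$. This defines a Gaussian process with independent components.

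An element of $\cH$ is obtained by replacing the Gaussians with an $\ell^2$ sequence. By $(*)$ and H\"older's inequality, for $4/3<q\le2$,
\[
\|h\|^q_{q\var}\le C\|h\|_\cH^q\Bigl(1+\sum_jK_j\ve_j^ql_j^{1-q/2}\Bigr)
=C\|h\|_\cH^q\Bigl(1+\sum_jK_ja_j^{q/2}l_j^{1-3q/4}\Bigr).
\]
The series converges, so (E$_q$) holds for all $q>4/3$.

Let $4<p<5$. Over $i$ consecutive rectangles, the first level of the signature vanishes. The second and third levels are sums of $i$ independent centered terms, so their $L^2$-norms are $O(\ve_j^2\sqrt i)$ and $O(\ve_j^3\sqrt i)$. By Chen's identity, the fourth level is $O(\ve_j^4i)$ in $L^2$. Parametrize $L_{j,k}$ by $[0,1]$. Including incomplete rectangles by Chen's identity, we get
\[
\|S^r(L_{j,k})_{s,t}\|_{L^2}\le C(a_j^{1/2}|t-s|^{1/4})^r\qquad(1\le r\le4).
\]
Equivalence of moments and Kolmogorov's criterion \cite[Appendix A]{fvbk} give $\E[\omega_{S(L_{j,k})}(0,1)]\le Ca_j^{p/2}$, uniformly in $l_j$.

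The iterated commutator of three closed paths has trivial signature below level six. So $(*)$ applies in the step-four group, and $\sum_jK_ja_j^{p/2}<\infty$ because $p>4$. Thus the lift of $w$ on $[0,1)$ extends almost surely to a continuous path of finite $p$-variation on $[0,1]$. Choose the $m$th partition to have mesh $2^{-m}$, to contain all vertex times in $[0,1-2^{-m}]$, and to have no point in $(1-2^{-m},1)$. Then $w(m)$ is $w$ stopped at $1-2^{-m}$, and (L$_p$) follows.

Let $x=(w',A^1,A^2,A^3)$, where $dA^k=\chi(w^{2k-1})\,dw^{2k}$ and $A^k_0=0$. Put
\[
z=\int_{1/2}^1\chi(A^3)\chi(A^2)\chi(w^1)\,dw^2 .
\]
Along $L_{j,k}$, the coordinate $A^k$ changes by $\alpha_{j,k}=\sum_i\chi(\ve_j\xi_{j,k,i})\,\ve_j\xi'_{j,k,i}$, and the reversed loop undoes this change. Hence
\[
z=\sum_jz_j,\qquad z_j=K_j\,\chi(\alpha_{j,3})\,\chi(\alpha_{j,2})\,\alpha_{j,1}.
\]
As $l_j\to\infty$, the three independent variables $\alpha_{j,k}$ converge in law to $N(0,a_j^2)$. This law gives mass at least $c\,\ee^{-K_j/8}$ to $(1,\infty)$. So for large $l_j$ we have $\mu(z_j\ge K_j)\ge c\,\ee^{-3K_j/8}$. The $z_j$ are independent and symmetric. Therefore $\E\,\ee^z\ge\E\,\ee^{z_j}\ge c\,\ee^{5K_j/8}$ for every $j$, and Lemma \ref{lm.amp} applies. \qed

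\subsection{Proof of Theorem \ref{tm.fbm}(ii)}

Let $dx=x\,dw^1$ with $x_0=1$, so that $x=\exp w^1$. Put
\[
z=\int_0^1\chi_2(t)\sin(x_t)\,dw^2_t .
\]
The enlarged system of Lemma \ref{lm.amp} has a global solution, and all derivatives of its vector fields are bounded. It remains to show that $\E\,\ee^z=\infty$.

For $H<1/2$ and a compactly supported step function $g$, the variance of $\int g\,dw^2$ is $c\iint_{\R^2}|g_t-g_s|^2|t-s|^{2H-2}ds\,dt$. Apply this to the piecewise linear approximations and use Fatou's lemma. Given $w^1$, the variable $z$ is then centered Gaussian with variance at least
\[
\Sigma(w^1)=c\iint_{[1/2,1]^2}|\sin\ee^{w_t^1}-\sin\ee^{w_s^1}|^2\,|t-s|^{2H-2}\,ds\,dt .
\]
The function $\chi_2$ lies in the Cameron--Martin space of $w^1$. The Cameron--Martin formula and Jensen's inequality give, for $L>0$,
\begin{equation}\label{cm}
\E\,\ee^z\ge\E\,\ee^{\Sigma(w^1)/2}\ge\exp\Bigl(\tfrac12\E\,\Sigma(w^1+L\chi_2)-CL^2\Bigr).
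\end{equation}

Let $1/2\le s<t\le1$ with $\ee^L|t-s|^H\ge1$. The event $\{|w^1_s|\le1\}$ has probability at least $1/2$. On this event, the law of $w^1_t$ given $w^1_s$ is Gaussian with bounded mean and standard deviation $v\in[c|t-s|^H,1]$. So the conditional density of $\ee^{L+w^1_t}$ is at least $c/(\ee^Lv)$ on an interval of length $c\,\ee^Lv\ge c'$. On intervals of length at least $c'$, the mean square distance of the sine function from any constant is bounded below. Hence
\[
\E|\sin\ee^{L+w^1_t}-\sin\ee^{L+w^1_s}|^2\ge c .
\]
Integrating over $|t-s|\ge\ee^{-L/H}$ gives $\E\,\Sigma(w^1+L\chi_2)\ge c\,\ee^{L(1-2H)/H}$ for large $L$. Since $H<1/2$, the right side of (\ref{cm}) tends to infinity with $L$. \qed

\end{document}
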